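# Optimal mass bounds for the four neutralinos as functions of tan β

Claude

*Autonomous unpublished manuscript*

**Abstract**

Given a lower limit on the chargino mass, we determine the smallest possible tree-level mass of each of the four neutralinos in the Minimal Supersymmetric Standard Model (MSSM). The parameter $\mu$ may have any modulus and phase, and $\tan\beta$ any value above a given $\tan\beta_0$. For unified gaugino masses we prove that every bound is set by $\tan\beta=\tan\beta_0$. The phase of $\mu$ cannot lower the bounds on $\tilde\chi^0_1$ and $\tilde\chi^0_4$, and the photino mass decides whether it can lower those on $\tilde\chi^0_2$ and $\tilde\chi^0_3$. For a bino mass above the chargino limit we give the bounds explicitly. With $m_{\tilde\chi^\pm_1}\ge103.5$ GeV and a wino mass $M_2\ge600$ GeV, the three heavier neutralinos lie above 103.0, 290.5 and 605.3 GeV for all $\tan\beta$. The first of these bounds is reached only with CP violation.

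## 1 Introduction

Neither LEP nor the LHC has found a supersymmetric particle. Neutralinos can escape direct searches, so their mass limits are mostly inferred from those of charginos and gluinos. This needs a relation between the gaugino masses, without which a massless neutralino remains possible [1].

For heavy sneutrinos LEP excluded charginos below 103.5 GeV. The limit falls to about 92 GeV if the chargino is almost degenerate with the lightest neutralino [2]. ATLAS has since reached 126 GeV for compressed spectra in a simplified higgsino model [3]. Gluino limits in simplified models are about 2 TeV [4]. With the unification relation $M_2\approx0.3\,m_{\tilde g}$ this corresponds to $M_2\gtrsim600$ GeV.

Franke and Hesselbach [5] converted chargino limits into bounds on all four neutralinos by scanning real parameters with $M_2<400$ GeV and $|\mu|<500$ GeV. For a chargino limit of 95 GeV they found 31, 54, 99 and 106 GeV, and higher values for $\tan\beta>2$. The limits quoted by the Particle Data Group [6] are 46, 62.4, 99.9 and 116 GeV, and come from scans by DELPHI [7]. One-loop effects on such bounds were studied in [8]. Pandita [9] obtained an analytic lower bound on the heaviest neutralino that does not depend on $\tan\beta$ or on the chargino limit.

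A phase of $\mu$ is known to reduce the higgsino mass splittings at small $\tan\beta$ [10]. Its effect on the LEP chargino limit was scanned in [11]. A dip of $m_{\tilde\chi^0_2}$ near imaginary $\mu$ was seen numerically in [12]. None of these works determines the optimal bounds.

In this paper we solve the minimization analytically, with two aims. The first is to find, for light and heavy gauginos alike, where each neutralino is lightest. The second is to obtain the exact bounds, with their dependence on $\tan\beta$, for the gaugino masses left open by the LHC. All statements concern the tree-level mass matrices.

We begin by writing the chargino and neutralino constraints in common variables. We then derive the bounds and evaluate them for chargino limits of 103.5 and 126 GeV.

## 2 Parameter constraints

Put $w=m_W$ and $b=m_W\tan\theta_W$. We take real positive gaugino masses with

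$$\tan^2\theta_W\,M_2\le M_1<M_2, \tag{1}$$

which includes the GUT relation $M_1=\frac53\tan^2\theta_W M_2$. After changing the sign of two fields, the neutralino matrix $Y$ and the chargino matrix $X$ are given by

$$\psi^TY\psi=M_1B^2+M_2W^2+2(bB+wW)h+2\mu\,du,\qquad X=\begin{pmatrix}M_2&\sqrt2w\sin\beta\\ \sqrt2w\cos\beta&\mu\end{pmatrix}.$$

Here $\psi=(B,W,d,u)$ and $h=d\cos\beta+u\sin\beta$. The neutralino masses $m_1\le\dots\le m_4$ are the singular values of $Y$.

Fix $M_1$, $M_2$, a chargino limit $c>0$ and $\tan\beta_0\ge1$. We call a point $(\mu,\beta)$ *allowed* if $\tan\beta\ge\tan\beta_0$ and $m_{\tilde\chi^\pm_1}\ge c$, and we assume that such a point exists. The optimal bound $L_j$ is the infimum of $m_j$ over all allowed points. The infimum over allowed points with real $\mu$ and $\beta=\beta_0$ is denoted by $L_j^R$.

We use the variables

$$s=\sin2\beta,\qquad s_0=\sin2\beta_0,\qquad\rho=|\mu|^2,\qquad\xi+i\eta=s\mu .$$

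The pair $(\rho,\xi)$ lies in the convex region $\Pi=\{\xi^2\le s_0^2\rho\}$. Every point of $\Pi$ is realized at $\beta=\beta_0$, with $\eta^2=s_0^2\rho-\xi^2$. The boundary $\partial\Pi$ corresponds to real $\mu$ at $\beta=\beta_0$.

### 2.1 The chargino constraint

One has $\det(X^\dagger X-c^2)=T-w^4(s_0^2-s^2)$, where

$$T(\rho,\xi)=(M_2^2-c^2)(\rho-c^2)-w^2(2c^2-w^2s_0^2+2M_2\xi). \tag{2}$$

The function $T$ is affine and decreases with $\xi$. Every allowed point has $T\ge0$.

Conversely, every point with $\beta=\beta_0$ and $T\ge0$ is allowed. Indeed, the first column and first row of $X$ give $m^2_{\tilde\chi^\pm_1}\le M_2^2+w^2\le m^2_{\tilde\chi^\pm_2}$. Since an allowed point exists, $m_{\tilde\chi^\pm_2}\ge c$ everywhere. If this inequality is strict, $T\ge0$ gives $m_{\tilde\chi^\pm_1}\ge c$. Equality forces $\tan\beta=1$ and $\mu=-M_2$, where the two charginos are degenerate.

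### 2.2 Counting light neutralinos

Let $m_\gamma=M_1\cos^2\theta_W+M_2\sin^2\theta_W$ be the photino mass, and define

$$g(\lambda)=\frac{b^2}{M_1-\lambda}+\frac{w^2}{M_2-\lambda}=\frac{m_Z^2(m_\gamma-\lambda)}{(M_1-\lambda)(M_2-\lambda)} .$$

For a trial mass $m>0$ different from $M_1,M_2,m_\gamma$, put $g_\pm=g(\pm m)$ and $x=\rho-m^2$. By (1),

$$0<g_-<g(0)\le2w^2/M_2 . \tag{3}$$

The constraints will be expressed through the matrix

$$Z=\begin{pmatrix}x/g_+-m-\xi&\eta\\ \eta&-x/g_--m+\xi\end{pmatrix},\qquad \operatorname{tr}Z=x\delta-2m,\qquad\delta=\frac1{g_+}-\frac1{g_-}.$$

Let $\epsilon=1$ for $m<m_\gamma$ and $\epsilon=0$ for $m>m_\gamma$. Write $n_\pm$ for the numbers of positive and negative eigenvalues. We claim that the number of neutralinos heavier than $m$ is

$$N=\epsilon+\begin{cases}2+n_+(Z),&x>0,\\ n_-(Z),&x<0.\end{cases} \tag{4}$$

To prove this, consider the real quadratic form $\operatorname{Re}\psi^TY\psi-m|\psi|^2$ on $\mathbb R^8$. Its eigenvalues are $\pm m_j-m$, so it has $N$ positive directions.

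Completing the squares in $B$ and $W$ gives one positive direction for each $M_i>m$. On the higgsinos it leaves the form $Q-VGV^T$, where in $2\times2$ blocks

$$Q=\begin{pmatrix}-m&S\\S&-m\end{pmatrix},\quad S=\begin{pmatrix}\operatorname{Re}\mu&-\operatorname{Im}\mu\\-\operatorname{Im}\mu&-\operatorname{Re}\mu\end{pmatrix},\quad V=\begin{pmatrix}\cos\beta\\ \sin\beta\end{pmatrix},\quad G=\operatorname{diag}(g_+,-g_-).$$

Since $S^2=\rho$, we have $V^TQ^{-1}V=(m+sS)/x$, and therefore $G^{-1}-V^TQ^{-1}V=Z/x$. Inertia is additive under Schur complements [13]. Applying this in both ways to $\begin{pmatrix}Q&V\\V^T&G^{-1}\end{pmatrix}$ gives

$$n_+(Q-VGV^T)=n_+(Q)+n_+(Z/x)-n_+(G).$$

Now $n_+(Q)$ is 2 for $x>0$ and 0 for $x<0$. The sign of $g_+$ shows that the number of $M_i>m$, minus $n_+(G)$, equals $\epsilon$. This proves (4).

With $k=j+\epsilon$ and $x\ne0$, the condition $m_j\le m$ therefore reads:

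- $k=1$: $x<0$, or $Z$ is not positive definite;
- $k=2$: $x<0$, or $Z\le0$;
- $k=3$: $x<0$, and $Z$ has a non-negative eigenvalue;
- $k=4$: $x<0$ and $Z\ge0$.

It cannot hold for $k=5$.

Taking determinants in the same steps gives a form of the known characteristic polynomial [14]:

$$\prod_j(m_j^2-m^2)=DF,\qquad D=(M_1^2-m^2)(M_2^2-m^2),$$

$$F=-g_+g_-\det Z=x^2-x\,[m(g_+-g_-)+\xi(g_++g_-)]-g_+g_-(m^2-s^2\rho). \tag{5}$$

At $\beta=\beta_0$ and on the line $T=0$, this becomes $F=-(A_2x^2+A_1x+A_0)$ with

$$\begin{aligned}A_2&=\frac{M_2^2-c^2}{2w^2M_2}(g_++g_-)-1,\\ A_1&=\frac{T(m^2,0)}{2w^2M_2}(g_++g_-)+m(g_+-g_-)-s_0^2\,g_+g_-,\\ A_0&=m^2g_+g_-\cos^22\beta_0 .\end{aligned} \tag{6}$$

Each $DA_i$ is a polynomial of degree at most two in $m^2$.

## 3 Neutralino mass bounds

### 3.1 Where the bounds are reached

**Theorem 1.** *Assume (1).*

1. *For each $j$, $L_j$ equals the infimum of $m_j$ over allowed points with $\beta=\beta_0$.*
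2. *$L_j=L_j^R$, except possibly for $j=2$ with $L_2<m_\gamma$, or $j=3$ with $L_3\ge m_\gamma$.*
3. *If $L_j<L_j^R$, then $m=L_j$ solves $(DA_1)^2=4(DA_0)(DA_2)$, an equation of degree at most four in $m^2$.*

*Proof.* Take an allowed point and any $m>m_j$ different from $M_1,M_2,m_\gamma,|\mu|$. We move the point to $\beta=\beta_0$ without decreasing $T$ and without losing $m_j\le m$. For $k\ne3$ the final $\mu$ will be real. Note that the diagonal entries of $Z$ depend only on $(\rho,\xi)$. Lowering $\xi$ at fixed $\rho$ raises $T$ and $Z_{11}$ and lowers $Z_{22}$.

*Case $k=1$, and case $k=2$ with $x<0$.* Choose $\mu=-\sqrt\rho$ and $\beta=\beta_0$. Then either $x<0$, or $x>0$ and $Z_{22}<0$. This suffices.

*Case $k=2$ with $x>0$.* Both diagonal entries are non-positive. Lower $\xi$ until either $\partial\Pi$ or the line $Z_{11}=0$ is reached. On this line,

$$Z_{22}=x\delta-2m,\qquad dT/dx=M_2^2-c^2-2w^2M_2/g_+ .$$

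If $\delta\le0$, then $Z_{22}<0$ for all $x\ge0$, and we follow the line in a direction in which $T$ does not decrease. If $\delta>0$, then (3) gives $dT/dx<0$, so lowering $x$ raises $T$ and lowers $Z_{22}$.

The line leaves $\Pi$ in both directions. It does so at $x\ge0$, because $x=0$ means $\xi=-m$, which is not interior to $\Pi$. At the exit point $\eta=0$ and $Z\le0$, so $m_j\le m$. If $x=0$ there, the same conclusion follows by continuity from $x<0$.

*Case $k=4$.* Both diagonal entries are non-negative and $x<0$, so $\delta<0$. Lower $\xi$ until either $\partial\Pi$ or the line $Z_{22}=0$ is reached. On this line,

$$Z_{11}=x\delta-2m,\qquad dT/dx=M_2^2-c^2-2w^2M_2/g_-<0$$

by (3). Lowering $x$ raises both $Z_{11}$ and $T$, and leads to $\partial\Pi$ with $Z\ge0$.

*Case $k=3$.* Keep $(\rho,\xi)$ and set $\beta=\beta_0$. This raises $\eta^2$, and with it the larger eigenvalue of $Z$.

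Statements 1 and 2 follow by letting $m$ approach $L_j$. The two exceptions are the cases with $k=3$.

For statement 3, continue the case $k=3$ at fixed $\rho$ and $\beta=\beta_0$. The condition on $Z$ says that $\operatorname{tr}Z\ge0$ or $\det Z\le0$. The trace is independent of $\xi$, and the determinant is affine in $\xi$. Hence $\xi$ can be moved in at least one direction until $\mu$ is real or $T=0$.

For $m<L_j^R$ only the second outcome is possible. These points have $|\mu|<m$, so by compactness $L_j$ is attained at a non-real point with $T=0$. Near that point the curve $T=0$ is smoothly parametrized by $\rho$.

Along the curve, $\prod_i(m_i^2-L_j^2)$ has a double zero. If $L_j$ is a simple mass, this holds because $m_j$ is stationary. Otherwise two Lipschitz factors vanish. By (6) the product is a quadratic in $x$, so its discriminant is zero. ∎

In particular, the bound at fixed $\tan\beta$ never decreases with $\tan\beta$. For $\tilde\chi^0_1$ and $\tilde\chi^0_4$, the restriction to real $\mu$ made in [5] loses nothing as far as the chargino and gluino limits are concerned.

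### 3.2 Explicit bounds

From now on we assume $w\le c<M_1$, and we write $\beta,s$ for $\beta_0,s_0$. Real $\mu$ is allowed for $\mu\le\mu_-$ or $\mu\ge\mu_+$, where

$$\mu_\pm=\frac{w^2sM_2\pm c\sqrt{(M_2^2-c^2+w^2)^2-w^4\cos^22\beta}}{M_2^2-c^2}. \tag{7}$$

Here $\mu_-<0$, because $T(0,0)<0$. Also $\mu_+>c+sw^2/M_2>s\,g(0)$ by (3). Define

$$\varphi(\lambda,\mu)=\mu^2-\lambda^2-g(\lambda)(\lambda+s\mu),\qquad R(m,\mu)=\frac{m^2-\mu^2}{m+s\mu}.$$

For real $\mu$ one has $Z_{11}=\varphi(m,\mu)/g_+$, $Z_{22}=-\varphi(-m,\mu)/g_-$ and $F=\varphi(m,\mu)\varphi(-m,\mu)$.

**Theorem 2.**

*(a) $L_1$ is the smallest positive root of $\varphi(\lambda,\mu_+)\,\varphi(\lambda,\mu_-)$.*

*(b) For $m<M_1$, one has $L_2<m$ if and only if $A_2x^2+A_1x+A_0<0$ for some $x<0$ with $\mu_-^2\le m^2+x\le\mu_+^2$.*

*(c) $L_3\ge M_1$ and $L_4\ge M_2$. Let $M_1<m<m_\gamma$ for $j=3$, or $m>M_2$ for $j=4$. If $L_j<m$, the system*

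$$-m<\mu\le\mu_-,\qquad -g_+\le R(m,\mu),\qquad g_-\le R(m,-\mu) \tag{8}$$

*has a solution. If it has a solution, then $L_j\le m$.*

*Proof.* (a) We have $\varphi(0,\mu_\pm)>0$, and $\varphi(\lambda,\mu_+)\to-\infty$ as $\lambda\uparrow M_1$. So there is a root below $M_1$. Every root is a neutralino mass at an allowed point.

Conversely, by Theorem 1 it suffices to consider an allowed real $\mu$ with $m_1<m<M_1$. Then $x\le0$ or $Z_{11}\le0$, and either implies $\varphi(m,\mu)\le0$. This function is convex in $\mu$ and negative at $\mu=0$. It is therefore non-positive at $\mu_+$ or $\mu_-$, which gives a root in $(0,m]$.

(b) For $m<M_1$ we have $g_+>0$, so $x<0$ implies $Z_{11}<0$. By (4) and (5), $m_2<m$ is then equivalent to $x<0$ and $F>0$. The line $T=0$ lies in $\Pi$ exactly for $\mu_-^2\le\rho\le\mu_+^2$, so the stated condition is sufficient.

For necessity, note that $F$ increases with $\sin2\beta$ and with $\xi$. Pass to $\beta_0$ and raise $\xi$ until $T=0$, or until $\mu$ is real and larger than $\mu_+$. In the second case $\varphi(m,\mu)$ and $\varphi(-m,\mu)$ are both negative. They stay negative as $\mu$ is lowered to $\mu_+$: the first because $|\mu|<m$, the second because $\partial_\mu\varphi(-m,\mu)=2\mu-sg_->0$.

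(c) The inequality $Z_{11}<0$ just used excludes $m_3<M_1$. Since $M_2$ is an entry of $Y$, we have $m_4\ge M_2$.

In the stated ranges $k=4$ and $g_+<0$. For real negative allowed $\mu$, the conditions $x<0$ and $Z\ge0$ are exactly (8). It remains to check that the construction in Theorem 1 ends at $\mu<0$. This is clear if it ends while lowering $\xi$ at fixed $\rho$.

Otherwise it follows the line $Z_{22}=0$ towards smaller $\xi$. This line crosses $\xi=0$ at $\rho=m(m-g_-)$. That point is interior to $\Pi$, because $g_-<(b^2+w^2)/2w<w<m$. So the exit has $\xi<0$. ∎

We now solve conditions (b) and (c).

**The second neutralino.** With the GUT relation, $g_++g_-\ge2g(0)$ gives $A_2\ge\frac85(1-c^2/M_2^2)-1>0$. Then $L_2=m$ whenever $m<M_1$ satisfies

$$A_1=2\sqrt{A_0A_2},\qquad \mu_-^2<m^2-\sqrt{A_0/A_2}<\mu_+^2 . \tag{9}$$

Indeed, the quadratic in (b) is then non-negative, so $L_2\ge m$. It vanishes at a point with $T=0$ and complex $\mu$. For $A_0>0$ this point has $x<0$, and hence $m_2=m$.

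For $\tan\beta=1$ we have $A_0=0$, and (9) is a quadratic equation in $m^2$. One higgsino decouples with mass $|\mu|=m$. The remaining factor $F/x$ also vanishes, so two neutralinos have mass $m$ and the bound is again attained.

If the vertex of the quadratic lies to the left of the interval in (b), the minimum is at $\mu_-$. The bound is then the root of $\varphi(-m,\mu_-)=0$.

To first order in $1/M_2$, the solution of (9) is

$$L_2\simeq c+|\cos2\beta|\,\frac{m_W^2\tan\theta_W}{\sqrt{M_1M_2}} .$$

**The third and fourth neutralinos.** In the ranges of (c), $-g_+$ decreases with $m$ and increases with $M_1$ and $M_2$. For $|\mu|<m$, the function $R$ increases with $m$. As a function of $\mu$ it rises to the value $m/\sin^2\beta$ at $\mu=-m\cot\beta$ and then falls. The maximum follows from

$$m(m+s\mu)-\sin^2\beta\,(m^2-\mu^2)=(m\cos\beta+\mu\sin\beta)^2 .$$

This gives three explicit solutions of (8).

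1. For $\tan\beta=1$, the last two inequalities in (8) add up to $g_--g_+\le2m$. Thus $L_3\ge\ell_-$ and $L_4\ge\ell_+$, with
$$\ell_\mp^2=\tfrac12\Big[M_1^2+M_2^2+m_Z^2\mp\sqrt{(M_2^2+w^2-M_1^2-b^2)^2+4b^2w^2}\Big]. \tag{10}$$
Equality holds if $\mu=g(-\ell)-\ell\le\mu_-$. These are the eigenvalues of the gaugino block of $Y^\dagger Y$, which was used in [9]. We see that they give the optimal bounds at $\tan\beta=1$.

2. For any $\tan\beta$, $L_j$ is at least the root $\Lambda_j$, in the range of (c), of
$$\Lambda=\sin^2\beta\left(\frac{b^2}{\Lambda-M_1}+\frac{w^2}{\Lambda-M_2}\right). \tag{11}$$
Equality holds if $\mu=-\Lambda_j\cot\beta$ satisfies (8).

3. At large $\tan\beta$ this value of $\mu$ violates the chargino limit. Let $m$ solve
$$-g(m)=R(m,\mu_-). \tag{12}$$
If $m\cot\beta\le|\mu_-|$ and $\mu_-$ satisfies (8), then $L_j=m$.

### 3.3 Numerical limits

We use the GUT relation with $m_W=80.37$ GeV, $m_Z=91.19$ GeV and $\cos\theta_W=m_W/m_Z$. For $M_2=600$ GeV this gives $M_1=287.38$ GeV. Table 1 follows by direct evaluation of the formulas above.

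| Chargino limit $c$ | | $\tan\beta\ge1$ | $\tan\beta\ge2$ | $\tan\beta\ge10$ |
|---|---|---|---|---|
| 103.5 | $\tilde\chi^0_1$ | 94.1 | 94.3 | 94.7 |
| | $\tilde\chi^0_2$ | 103.0 | 108.0 | 111.6 |
| | $\tilde\chi^0_2$, real $\mu$ | 108.1 | 109.0 | 111.6 |
| | $\tilde\chi^0_3$ | 290.5 | 292.1 | 293.6 |
| | $\tilde\chi^0_4$ | 605.3 | 608.5 | 610.6 |
| 126 | $\tilde\chi^0_1$ | 115.4 | 115.8 | 116.6 |
| | $\tilde\chi^0_2$ | 125.2 | 130.4 | 134.1 |
| | $\tilde\chi^0_2$, real $\mu$ | 130.3 | 131.3 | 134.1 |
| | $\tilde\chi^0_3$ | 290.5 | 292.1 | 293.9 |
| | $\tilde\chi^0_4$ | 605.3 | 608.5 | 610.6 |

*Table 1: Optimal lower bounds in GeV for $M_2=600$ GeV, rounded down. The rows for real $\mu$ give $L_2^R$.*

All $\tilde\chi^0_1$ entries are reached at $\mu_+$. The $\tilde\chi^0_2$ entries come from (9) in the first two columns. Those in the last column and those for real $\mu$ come from $\varphi(-m,\mu_-)=0$. For $\tilde\chi^0_3$ and $\tilde\chi^0_4$ the three columns come from (10), (11) and (12), respectively.

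For $c=103.5$ GeV and $\tan\beta=1$, the minimum of $m_2$ lies at $|\mu|=103.04$ GeV and $\arg\mu\approx99^\circ$. It is 5 GeV below the bound for real $\mu$, and below the chargino mass itself.

A gluino limit gives only $M_2\ge600$ GeV, so it remains to treat larger $M_2$. Put $v=c/M_2\le0.21$. All masses below are in GeV.

**$\tilde\chi^0_3$ and $\tilde\chi^0_4$.** The entries remain valid. In the first two columns this holds because $\ell_\mp$ and $\Lambda_j$ increase with $M_2$.

In the last column only $M_2\le615$ matters, by the first statement of Theorem 2(c). There (7) gives $\mu_-<-103.1$ and $\mu_-<-125.9$ for the two values of $c$. With these values of $\mu$ and the tabulated $m$, one finds $-g_+>R$ already at $M_2=600$, and $-g_+$ grows with $M_2$.

**$\tilde\chi^0_2$, first column.** The entries remain valid. At $m=103.0$ and $m=125.2$, respectively, $DA_1$ equals

$$-37.9M_2^4+1.250\cdot10^7M_2^2+1.5\cdot10^{10},\qquad -73.8M_2^4+2.493\cdot10^7M_2^2-1.5\cdot10^{11}.$$

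Both are negative for $M_2\ge600$, so the condition in (b) fails.

**$\tilde\chi^0_2$, other columns.** The entries must be replaced by $c$, which is approached as $M_2\to\infty$. To see that $c$ is a bound for $\tan\beta\ge2$, put $m=c$ in (6). Then

$$A_1<c\,(g_+-g_-)<5.2\,v^2w^2<1.1\,vw^2 .$$

On the other hand, $A_2>0.52$, $g_+g_-\ge g(0)^2$ and $|\cos2\beta|\ge0.6$ give $2\sqrt{A_0A_2}>1.38\,vw^2$. The condition in (b) fails again.

**$\tilde\chi^0_1$.** The entries remain valid. Let $m$ be an entry, so that $m\ge0.9c$ and $m+g_+\le1.15c$. Suppose that $L_1\le m$ for some $M_2>600$. Then $\varphi(m,\cdot)$ has an allowed root. This is a point of $\Pi$ on the line $\rho=m^2+g_+(m+\xi)$, with $T\ge0$ and $-m\le\xi\le1.15c$.

Lower $M_2$ at fixed $\xi$, keeping the point on this line. Since $\rho$ grows, the point stays in $\Pi$. Moreover,

$$\frac{M_2^2}{w^2}\frac{d}{dM_2}\frac{T}{M_2^2-c^2}\le-\Big(1.6+\frac{4m}{M_2}\Big)(m+\xi)+\frac{4vc+2\xi(1+v^2)}{(1-v^2)^2}.$$

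The right side is affine in $\xi$ and negative at both ends of the range of $\xi$. So $T\ge0$ persists down to $M_2=600$. As $T$ is affine, it is also non-negative at one of the two points where the line meets $\partial\Pi$. That point is allowed and has a neutralino of mass $m$, contrary to Table 1.

## 4 Conclusion

We have replaced the scan of [5] by an exact minimization over all complex $\mu$ and all $\tan\beta\ge\tan\beta_0$. For any gaugino masses obeying (1), each bound is set by $\tan\beta_0$. It is given either by real $\mu$ or by the root of an explicit quartic. For $M_1>c\ge m_W$ we have obtained explicit conditions for all four masses.

With the GUT relation, $m_{\tilde\chi^\pm_1}\ge103.5$ GeV and $M_2\ge600$ GeV, the neutralinos are heavier than 94.1, 103.0, 290.5 and 605.3 GeV. For $\tan\beta\ge2$ the bounds are 94.3, 103.5, 292.1 and 608.5 GeV. None of these can be raised by 0.1 GeV without further input.

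These numbers exceed the limits in [5, 6], but they rest on stronger experimental assumptions, and most of the increase comes from the gluino limit. What is new is the exact value of each bound, its dependence on $\tan\beta$, and the determination of when CP violation can lower it.

Radiative corrections [8] are not included, and can be as large as the differences between the columns of Table 1. We have also not imposed direct neutralino searches, the Higgs mass or electric dipole moments. These can only raise the bounds, and the last may exclude the large phase at which $\tilde\chi^0_2$ is lightest.
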